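\documentclass[11pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\Bcyr}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\selectfont B}}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Ov}{\mathcal O_v}
\newcommand{\Gt}{\widetilde G}
\newcommand{\Ct}{\widetilde C}
\newcommand{\Gq}{G^{\rm qr}}
\newcommand{\Cab}{C_{\rm ab}}
\newcommand{\Cp}{C^{+}_{\rm ab}}
\newcommand{\Cn}{C_{\rm nil}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Brm}{{\rm Br}_{\rm m}}
\newcommand{\Bra}{{\rm Br}_{\rm a}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}

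\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}

\begin{document}

\title{Abelian class groups of connected linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez-Avil\'es proved that the class set of a reductive group scheme over a ring of $S$-integers maps onto its abelian class group, provided that the global field has no real primes. We remove the hypothesis on real primes and extend the theorem to all integral models of the connected linear groups whose quotient by the split unipotent radical has commutative Cartan subgroups. These include all pseudo-reductive, all unirational and all commutative groups, in every characteristic. For such groups the largest abelian quotient of the class set is dual to a group of Brauer classes under the Brauer--Manin pairing. The condition on Cartan subgroups is sharp: together with strong approximation for the simply-connected cover, it characterizes the groups all of whose class sets are abelian groups.
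\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field and let $\Sigma$ be a nonempty finite set of primes of $K$ containing the archimedean ones. Let $S$ be the spectrum of the ring of elements of $K$ that are integral outside $\Sigma$, and let $S_0$ be its set of closed points. We write $\A_S$ for the restricted product of the completions $K_v$, $v\in S_0$, and $\A_S(S)=\prod_{v\in S_0}\Ov$. By a \emph{connected linear group} we mean a smooth connected affine algebraic group. A \emph{model} of a connected linear $K$-group $G_K$ is an affine $S$-group scheme $G$ of finite type with generic fiber $G_K$. Its class set
\[
C(G)=G(\A_S(S))\backslash G(\A_S)/G(K)
\]
is finite, by theorems of Borel \cite{bo} and Conrad \cite{con}. This paper is concerned with three questions. What is the largest abelian quotient of $C(G)$? When is it all of $C(G)$? What is its dual?

For a reductive $S$-group scheme $G$, Gonz\'alez-Avil\'es \cite{ga} defined an abelian group $\Cab(G)$ by means of abelian cohomology, together with a map $C(G)\to\Cab(G)$. When $K$ has no real primes, he proved that this map is surjective and described its kernel \cite[Theorem 1.1]{ga}. When $G_K$ has a smooth compactification, he identified the dual of $\Cab(G)$ with a subquotient of the Brauer group of $G_K$ \cite[Theorem 1.4]{ga}. Bad reduction and the relation with the Brauer--Manin pairing were left open there. Demarche \cite[\S4]{dem} allows bad reduction and uses the Brauer--Manin pairing, but he works over number fields and assumes strong approximation for the simply-connected cover. Over function fields, the Brauer--Manin obstruction to strong approximation for reductive groups was determined by Demarche and Harari \cite{dh}. Beyond the reductive case, Rosengarten proved Poitou--Tate duality for commutative affine groups \cite{ro1} and studied Tamagawa numbers and degree one cohomology of pseudo-reductive groups \cite{ro2}, and \DJ onlagi\'c \cite{don} treated Brauer--Manin obstructions for homogeneous spaces of commutative groups.

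Here $K$, $G_K$ and the model are arbitrary. Let $\Gq$ be the quotient of $G_K$ by its largest split unipotent normal subgroup. In Section 3 we construct a \emph{simply-connected cover} $\partial\colon\Gt\to\Gq$, which is the usual cover of the derived group when $\Gq$ is reductive. Two conditions on $G_K$ will appear:
\begin{enumerate}
\item[(C)] the Cartan subgroups of $\Gq$ are commutative;
\item[(H)] $\Gt(K)$ is dense in $\Gt(\A_S)$.
\end{enumerate}
Condition (C) always holds over a number field. Over a function field it holds if $G_K$ is pseudo-reductive, unirational (for instance perfect) or commutative. Condition (H) is equivalent to the familiar noncompactness condition at $\Sigma$. The group $\Gq(\A_S)/\partial\Gt(\A_S)$ is nilpotent, and we write $\Cn(G)$ for its set of double cosets under $G(\A_S(S))$ and $G(K)$.

\smallskip

Our results are as follows.

\begin{theorem}\label{I1} {\rm(=Theorems \ref{fibers} and \ref{universal})} Let $G$ be a model of a connected linear group over a global field $K$.
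\begin{enumerate}
\item[(i)] There are a class set $C_1(\Gt)$ of $\Gt$, a group $E_1$ acting on it, and an exact sequence of pointed sets
\[
1\to C_1(\Gt)/E_1\to C(G)\to\Cn(G)\to1
\]
whose first nontrivial map is injective. Every fiber of $C(G)\to\Cn(G)$ has a description of the same kind.
\item[(ii)] If {\rm(C)} holds, then $\Cn(G)$ is a finite abelian group $\Cp(G)$, and it is the largest abelian quotient of $C(G)$. It maps onto the abelian class group $\Cab(G)$ of Definition \ref{def}. The kernel of this map is killed by $2$, and is trivial if $K$ has no real primes.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{I2} {\rm(=Theorem \ref{compare})} If $G$ is a reductive $S$-group scheme, then $\Cab(G)$ and the map $C(G)\to\Cab(G)$ are those of \cite{ga}. In particular, the latter map is surjective over every global field.
\end{theorem}

Thus the failure of surjectivity in the presence of real primes, asserted in \cite[Remark 3.12(c)]{ga}, does not occur. The effect of real primes is rather that $\Cab(G)$ can be smaller than $\Cp(G)$ (Example \ref{narrow}). The next theorem shows that (C) and (H) mark the exact range in which class sets are abelian groups.

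\begin{theorem}\label{I3} {\rm(=Theorem \ref{converse})} Let $G_K$ be a connected linear $K$-group. In order that, for every model $G$ of $G_K$, the set $C(G)$ carry an abelian group structure making $G(\A_S)\to C(G)$ a homomorphism, it is necessary and sufficient that {\rm(C)} and {\rm(H)} hold.
\end{theorem}

Call $b\in\Br(G_K)$ \emph{multiplicative} if its pullback under the group law is the sum of its pullbacks under the two projections. Let $\Brm^S(G)$ be the group of multiplicative classes that vanish on $G(\Ov)$ for $v\in S_0$ and on $G(K_v)$ for $v\in\Sigma$. Let $\Brm^0(G_K)$ be the subgroup of those that vanish on $G(K_v)$ for all $v$.

\begin{theorem}\label{I4} {\rm(=Theorem \ref{duality})} If {\rm(C)} holds, the Brauer--Manin pairing induces a perfect pairing of finite groups
\[
\Cp(G)\times\Brm^S(G)/\Brm^0(G_K)\to\QZ .
\]
\end{theorem}

For reductive $G_K$, Theorem \ref{redual} gives the corresponding statement for $\Cab(G)$ and the algebraic Brauer group, for any model and with no compactification. One would like to drop (C) from Theorem \ref{I4}, with the largest abelian quotient of $C(G)$ in place of $\Cp(G)$. Proposition \ref{counter} shows that the resulting statement is false.

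The idea of dividing by the points of the simply-connected cover comes from the theory of spinor genera, and was developed by Deligne \cite{del} and Borovoi \cite{bor}. For reductive $G_K$ our arguments are short and close in spirit to \cite{dem,dh}. The main new points are the construction of $\partial$ in the presence of a wound unipotent radical, the necessity of (C), and the extension of the duality beyond reductive and commutative groups. We rely on the classification of pseudo-reductive groups by Conrad, Gabber and Prasad \cite{cgp} and, in Section 6, on \cite{ro1}.

\section{Preliminaries}

We write $F^s$ for a separable closure of a field $F$, $\A_K$ for the full adele ring of $K$ and $R_{A/K}$ for Weil restriction. In the function field case $p$ denotes the characteristic. Then $[F:F^p]=p$ for every finite extension $F$ of $K$, $K^s$, $K_v$ or $K_v^s$, and $K_v/K$ is separable.

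Let $1\to G_1\to G_2\to G_3\to1$ be an exact sequence of connected linear $K$-groups and let $\A$ be $\A_S$ or $\A_K$. By Lang's theorem and Hensel's lemma, $G_2(\A)\to G_3(\A)$ is open, and an adele lies in its image if each of its components lifts \cite[I.3.6]{oes}. We use this without further comment.

Every connected linear $K$-group has a flat model $G$, namely its closure in some ${\rm GL}_{n,S}$. If $I\subset\mathcal O(G)$ is the augmentation ideal and $0\neq a\in\mathcal O(S)$, then $\Spec\mathcal O(G)[I/a]$ is again a model. Its $\Ov$-points are the elements of $G(\Ov)$ that are congruent to $1$ modulo $a$. We call it the \emph{congruence model of level $a$}. The groups of $\A_S(S)$-points of these models form a basis of neighborhoods of $1$ in $G(\A_S)$.

A smooth connected unipotent group is \emph{wound} if it receives no nontrivial homomorphism from $\Ga$. This property is preserved by separable field extensions, and every action of a torus on a wound group is trivial \cite[B.3.2, B.4.4]{cgp}. The $K$-unipotent radical $W$ of $\Gq$ is wound \cite[B.3.4, B.3.5]{cgp}. So there is an exact sequence
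\begin{equation}\label{W}
1\to W\to\Gq\to G_0\to1
\end{equation}
with $G_0$ pseudo-reductive. If $K$ is a number field, then $W=1$ and $G_0$ is reductive.

A group over a field is called \emph{basic} if it is absolutely almost simple and simply connected, or basic exotic, or basic non-reduced pseudo-simple in the sense of \cite{cgp}. The last two types occur only for $p\leq3$. The following theorem collects what we need from the classification. Recall that a \emph{crossed module} is a homomorphism $\partial\colon M\to M'$, with an action of $M'$ on $M$, such that $\partial({}^gx)=g\partial(x)g^{-1}$ and ${}^{\partial(y)}x=yxy^{-1}$.

\begin{theorem}[Conrad--Gabber--Prasad]\label{CGP} Let $G_0$ be a pseudo-reductive $K$-group.
\begin{enumerate}
\item[(i)] There is a canonical crossed module $\partial_0\colon\Gt\to G_0$ whose image is the derived group of $G_0$, where $\Gt=\prod_iR_{K_i/K}(G_i)$, each $K_i/K$ is finite and each $G_i$ is basic. There are Cartan subgroups $C_0\subset G_0$ and $\Ct=\partial_0^{-1}(C_0)\subset\Gt$, both commutative and pseudo-reductive, such that $G_0=\partial_0(\Gt)C_0$ and $C_0$ acts trivially on $\Ct$. If $G_i$ is semisimple, the natural map $\Gt\to R_{K_i/K}(G_i^{\rm ad})$ is the composite of $\partial_0$ with a homomorphism defined on $G_0$. If $G_0$ is reductive, $\Gt$ is the simply-connected cover of its derived group.

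\item[(ii)] For each $i$ there are a finite extension $K_i'/K_i$, an absolutely almost simple simply-connected $K_i'$-group $G_i'$ and a homomorphism $R_{K_i/K}(G_i)\to R_{K_i'/K}(G_i')$ with the following properties. It is bijective on $F$-points and on $H^1(F,-)$ for $F=K,K^s,K_v,K_v^s$, and it is a homeomorphism on local and adelic points. If $G_i$ is semisimple, it is the identity. Otherwise $G_i'$ is split or has two root lengths.

\item[(iii)] Let $B$ be a basic group over a separably closed field $k$ with $[k:k^p]=p$. There are a simply-connected semisimple subgroup $L\subset B$ containing a maximal torus $T$ of $B$, a field $k'\in\{k,k^{1/p}\}$, a homomorphism $j\colon B\to R_{k'/k}(L_{k'})$ extending the inclusion of $L$, and fields $k_a\in\{k,k'\}$ indexed by the simple roots $a$ of $L$, with the following properties. The group $j(B(k))$ contains $u_a(k_a)$, where $u_a\colon\Ga\to L$ parametrizes the root group. The map $j$ identifies $Z_B(T)$ with $\prod_aR_{k_a/k}(\Gm)$, embedded by the simple coroots.
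\end{enumerate}
\end{theorem}

Part (i) restates the generalized standard presentation; see \cite[Theorem 10.2.1, Definition 10.1.9, Propositions 10.1.4 and 10.2.4]{cgp}. For (ii), see \cite[Proposition 7.3.3, \S9.9]{cgp} or \cite[\S2]{con}. In (iii), $L$ is a Levi subgroup, and $k'=k$ if $B$ is semisimple. If $B$ is basic exotic, then $j$ is the inclusion by which $B$ is defined, with $k_a=k$ for long $a$ and $k_a=k'$ for short $a$ \cite[\S\S7.1, 7.2]{cgp}. If $B$ is basic non-reduced, then $L={\rm Sp}_{2n}$, the map $j$ is bijective on $k$-points and an isomorphism on Cartan subgroups, and $k_a=k'$ for all $a$ \cite[\S\S9.8, 9.9]{cgp}.

By (ii) and Shapiro's lemma, the classical theorems on simply-connected groups carry over to $\Gt$. See \cite[Theorems 6.4, 6.6, 7.12]{pr} for number fields and \cite{bt,har,pra} for function fields.

\begin{theorem}\label{sc} Let $\Gt$ be as in Theorem \ref{CGP}.
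\begin{enumerate}
\item[(i)] The set $H^1(K_v,\Gt)$ is trivial unless $v$ is real, and the map $H^1(K,\Gt)\to\prod_{v\ {\rm real}}H^1(K_v,\Gt)$ is injective.
\item[(ii)] The group $\Gt(K)$ is dense in $\Gt(\A_S)$ if and only if none of the groups $\prod_{v\in\Sigma}G_i(K_i\otimes_KK_v)$ is compact.
\end{enumerate}
\end{theorem}

\section{The simply-connected cover}

Let $G_K$ be a connected linear $K$-group, and let $\partial_0\colon\Gt\to G_0$ be attached to the quotient $G_0$ in \eqref{W}. We will lift $\partial_0$ to $\Gq$. There is nothing to do for number fields, so in the first three statements $K$ is a function field.

\begin{lemma}\label{abstract} The abstract group $\Gt(K^s)$ is perfect. Every central extension of it by an abelian group $M$ killed by a power of $p$ splits.
\end{lemma}

\begin{proof}
By Theorem \ref{CGP}(ii), $\Gt(K^s)$ is a finite product of groups $L(k)$, where $k$ is separably closed, $[k:k^p]=p$, and $L$ is split, almost simple and simply connected. These groups are perfect, so the Schur multiplier of the product is the product of their multipliers. It suffices to show that every homomorphism from the multiplier of $L(k)$ to $M$ is zero.

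The multiplier is generated by the Steinberg symbols attached to a long root. Their images $c(s,t)\in M$, for $s,t\in k^\times$, satisfy
\begin{gather*}
c(s,1)=0,\qquad c(s,t)=c(t^{-1},s)=c(s,-st),\\
c(s,t)=c(s,(1-s)t)\quad(s\neq1),\qquad c(s,tr^2)=c(s,t)+c(s,r^2),
\end{gather*}
and $(s,r)\mapsto c(s,r^2)$ is bimultiplicative. See \cite[\S7]{st} and \cite[\S5]{mat}; these relations hold in all types, including the symplectic ones. Since $c(s,(1-s)^2)=0$, the map $(s,r)\mapsto c(s,r^2)$ factors through $K_2(k)$. As is well known, this group is $p$-divisible: the norm from $k^{1/p}$ to $k$ is the $p$-th power map, so
\[
\{s,r\}=N\{s,r^{1/p}\}=p\,N\{s^{1/p},r^{1/p}\}.
\]
Hence $c(s,r^2)=0$, and $c(s,t)$ depends only on the square classes of $s$ and $t$.

If $p\neq2$, every element of $k$ is a square and we are done. Let $p=2$ and $s\notin k^2$. Then $t=x^2+sy^2$ with $x,y\in k$. If $y=0$, then $c(s,t)=0$. If $x=0$, then $c(s,t)=c(s,s)=c(s,s^2)=0$. Otherwise put $s'=s(y/x)^2$. Then $c(s,t)=c(s',1-s')=0$.
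\end{proof}

\begin{lemma}\label{smooth} For some $n\geq1$, the morphism
\[
\kappa\colon\Gt^{2n}\to\Gt,\qquad(g_1,h_1,\dots,g_n,h_n)\mapsto[g_1,h_1]\cdots[g_n,h_n]
\]
is smooth at some point.
\end{lemma}

\begin{proof}
We work over $K^s$. The image of the differential of $\kappa$ at $(g_1,1,\dots,g_n,1)$ contains $\sum_i(\Ad g_i-1)\Lie(\Gt)$. So it suffices to show that the Lie algebra is additively generated by the elements $\Ad(g)X-X$, where $g$ is a rational point. Weil restriction changes neither the group of rational points nor the Lie algebra. We may therefore replace $\Gt$ by a basic $k$-group $B$ as in Theorem \ref{CGP}(iii).

Let $I\subset\Lie(B)$ be the subspace generated by these elements. It contains the weight spaces of $T$ for all nonzero weights, and hence the weight zero component of each of its elements. Let $a$ be a simple root, let $x\in k_a$, and choose $g\in B(k)$ with $j(g)=u_a(x)$. Let $X_{-a},H_a\in\Lie(L)$ be the standard root and coroot vectors. The weight zero component of $\Ad(g)X_{-a}-X_{-a}$ lies in $I\cap\Lie(Z_B(T))$. A computation in ${\rm SL}_2$ shows that $dj$ sends it to $xH_a$. Since $dj$ identifies $\Lie(Z_B(T))$ with $\bigoplus_ak_aH_a$, we get $I=\Lie(B)$.
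\end{proof}

The next result should be compared with \cite[Proposition 5.1.3]{cgp}, where the field is arbitrary but the kernel is not allowed to have nontrivial smooth connected subgroups.

\begin{proposition}\label{split} Let $1\to Z\to E\to\Gt\to1$ be a central extension of affine group schemes of finite type over $K$ or $K^s$, with $Z$ unipotent. Then it has a unique splitting.
\end{proposition}

\begin{proof}
Uniqueness holds because $\Gt$ is perfect. By Galois descent we may work over $k=K^s$. Since $Z$ is central, the commutator map of $E$ factors through $\Gt\times\Gt$. Hence $\kappa$ lifts to a morphism $\widetilde\kappa\colon\Gt^{2n}\to E$. For the same reason every commutator in the perfect group $\Gt(k)$ lifts to $E(k)$, so $E(k)\to\Gt(k)$ is surjective. The group $Z(k)$ is killed by a power of $p$. Lemma \ref{abstract} therefore gives a homomorphic section $\sigma\colon\Gt(k)\to E(k)$, and $\widetilde\kappa=\sigma\circ\kappa$ on $k$-points. We must show that $\sigma$ is algebraic.

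Choose $n$ as in Lemma \ref{smooth}. Let $X\neq\emptyset$ be the smooth locus of $\kappa$ and let $V=\kappa(X)$, an open subset of $\Gt$. The two pullbacks of $\widetilde\kappa$ to $X\times_VX$ agree on $k$-points. This scheme is smooth and $k$ is separably closed, so they agree. Thus $\widetilde\kappa|_X$ descends to a morphism $s\colon V\to E$. Since $X(k)\to V(k)$ is surjective, $s=\sigma$ on $V(k)$. The translates $gV$, $g\in\Gt(k)$, cover $\Gt$. On $gV$ the morphism $x\mapsto\sigma(g)s(g^{-1}x)$ induces $\sigma$. By the density of $k$-points, these morphisms glue to a homomorphism $\Gt\to E$ which is a section.
\end{proof}

From now on $K$ is again any global field.

\begin{theorem}\label{cover} The map $\partial_0$ lifts uniquely to a homomorphism $\partial\colon\Gt\to\Gq$. It is a crossed module for the action of $\Gq$ on $\Gt$ through $G_0$.
\end{theorem}

\begin{proof}
We may assume that $K$ is a function field. The group $E'=\Gt\times_{G_0}\Gq$ is an extension of $\Gt$ by $W$. Let $E\subset E'$ be the subgroup generated by tori. It is normal, its formation commutes with field extensions, and $E'/E$ is unipotent \cite[A.2.11]{cgp}. Since $\Gt$ is perfect, $E\to\Gt$ is surjective. Since $W$ is wound, $E$ centralizes $W$. So $E$ is a central extension of $\Gt$ by the unipotent group scheme $E\cap W$, and it splits uniquely by Proposition \ref{split}. The perfect group $\Gt$ is generated by tori, so every splitting of $E'$ lands in $E$. This proves existence and uniqueness, over $K$ and over $K^s$.

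For $g\in\Gq(K^s)$, the map $x\mapsto g^{-1}\partial({}^gx)g$ is a lift of $\partial_0$, so it equals $\partial$. This is the first crossed module identity. The second is inherited from $\partial_0$.
\end{proof}

We will use the following variant of the $z$-extensions of reductive groups.

\begin{definition} A \emph{resolution} of $G_K$ is a pair of exact sequences of connected linear groups
\[
1\to P\to H\xrightarrow{\ \pi\ }\Gq\to1,\qquad1\to\Gt\to H\xrightarrow{\ \nu\ }Q\to1,
\]
where $\pi|_{\Gt}=\partial$, the subgroup $P$ is central, and $P=R_{A/K}(\Gm)$ for a finite reduced $K$-algebra $A$ (possibly zero).
\end{definition}

Note that $H^1(F,P)=0$ for every field $F\supset K$.

\begin{proposition}\label{resolution} There is a resolution with the following properties.
\begin{enumerate}
\item[(i)] The group $Q$ is nilpotent and receives no nontrivial homomorphism from $\Ga$.
\item[(ii)] The group $Q$ is commutative if and only if {\rm(C)} holds.
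\item[(iii)] If $\Gq$ is reductive, then $P$ and $Q$ are tori.
\item[(iv)] If $K$ is a function field, then no group $\nu(P(K_v))$ has an element of order $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C\subset\Gq$ be the inverse image of $C_0$. Since tori centralize $W$, it is a Cartan subgroup of $\Gq$, and in particular it is nilpotent. It acts trivially on $\Ct$, so $\partial(\Ct)$ is central in $C$. The homomorphism $\Gt\rtimes C\to\Gq$, $(x,c)\mapsto\partial(x)c$, is surjective. Its kernel consists of the points $(y^{-1},\partial y)$ with $y\in\Ct$, and is central by the crossed module identities.

By Theorem \ref{CGP}(iii) (or trivially, if $K$ is a number field), there is a finite separable extension $F/K$ such that $\Ct_F\simeq R_{A/F}(\Gm)$ with $A$ finite and reduced. Put $P=R_{F/K}(\Ct_F)=R_{A/K}(\Gm)$ and let $\iota\colon\Ct\to P$ be the canonical embedding. Over $K^s$ it is a diagonal embedding, so $P/\Ct$ becomes a power of $\Ct$ and is pseudo-reductive. Define
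\[
H=\big((\Gt\rtimes C)\times P\big)/\Ct,\qquad Q=(C\times P)/\Ct,
\]
where $\Ct$ is embedded centrally by $y\mapsto(y^{-1},\partial y,\iota y)$ and $y\mapsto(\partial y,\iota y)$. Since $\iota$ is injective, $\Gt\to H$ is injective, and we obtain a resolution. We also obtain an exact sequence $1\to C\to Q\to P/\Ct\to1$.

Assertions (ii) and (iii) and the nilpotence of $Q$ are now clear. The group $Q$ is a successive extension of $W$, $C_0$ and $P/\Ct$, none of which receives a nontrivial homomorphism from $\Ga$. This proves (i).

For (iv), note that the kernel $P\cap\Gt$ of $\nu|_P$ is central in $\Gt$. It has finitely many $K_v$-points, because $\Gt(K_v^s)$ has finite center by Theorem \ref{CGP}(ii). So if $x\in P(K_v)$ and $\nu(x)^p=1$, then $x$ has finite order. This order is prime to $p$, since $x$ is a unit of the reduced ring $A\otimes_KK_v$. Hence $\nu(x)=1$.
\end{proof}

Unless stated otherwise, we fix such a resolution.

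\begin{examples}\label{exC}\leavevmode
\begin{enumerate}
\item[(a)] Condition (C) holds if $W=1$. This covers all groups over number fields and all pseudo-reductive groups. It also holds if $G_K$ is commutative.
\item[(b)] Let $K$ be a function field and let $G_K$ be unirational. Since $H$ is birational to $\Gq\times P$, the group $Q$ is unirational. Over a field with $[K:K^p]=p$, a unirational solvable group containing no copy of $\Ga$ is commutative \cite[Theorem 1.5]{ro3}. So (C) holds.
\item[(c)] Condition (C) fails for noncommutative wound unipotent groups. These exist over every function field \cite[Example B.2.9]{cgp}.
\end{enumerate}
\end{examples}

\section{The abelian class group}

Let $G$ be a model of $G_K$. Let $U$ be the image of $G(\A_S(S))$ in $\Gq(\A_S)$ and put $N=\partial\Gt(\A_S)$. By Theorem \ref{cover}, $N$ is normal in $\Gq(\A_S)$ and $\partial\Gt(K)$ is normal in $\Gq(K)$.

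\begin{lemma}\label{reduce}\leavevmode
\begin{enumerate}
\item[(i)] The subgroup $U$ is compact and open, and $C(G)=U\backslash\Gq(\A_S)/\Gq(K)$.
\item[(ii)] Every resolution induces an isomorphism of groups with their quotient topologies
\begin{equation}\label{iso}
\Gq(\A_S)/N\simeq Q(\A_S)/\nu P(\A_S).
\end{equation}
It carries the image of $G(K)$ onto the image of $\nu H(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The kernel $R$ of $G_K\to\Gq$ is split unipotent, so it has trivial $H^1$ over every field. Thus $G(K)\to\Gq(K)$ is surjective, and $G(\A_S)\to\Gq(\A_S)$ is surjective and open. It remains to see that $g$ and $gr$ have the same class for $g\in G(\A_S)$ and $r\in R(\A_S)$. Since $\Sigma\neq\emptyset$, the group $R(K)$ is dense in $R(\A_S)$, by d\'evissage to $\Ga$. So $r=(g^{-1}ug)\gamma$ with $u\in G(\A_S(S))$ and $\gamma\in R(K)$. Then $gr=ug\gamma$.

(ii) For $v\in S_0$ the sets $H^1(K_v,P)$ and $H^1(K_v,\Gt)$ are trivial. Hence $\pi$ and $\nu$ are surjective and open on $\A_S$-points, and both sides equal $H(\A_S)/\Gt(\A_S)P(\A_S)$. The last assertion follows from $H^1(K,P)=0$.
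\end{proof}

Let $H^0_{\rm ab}(K,G)$ be the group of isomorphism classes of $K$-points of the quotient stack $[\Gq/\Gt]$. For reductive groups this is the group of \cite{del,bor}. Any resolution gives $[\Gq/\Gt]=[H/(\Gt\times P)]=[Q/P]$, and therefore $H^0_{\rm ab}(K,G)=Q(K)/\nu P(K)$. In particular, the subgroup of $\Gq(\A_S)/N$ that corresponds under \eqref{iso} to the image of $Q(K)$ does not depend on the resolution.

\begin{definition}\label{def} The \emph{nilpotent class set} $\Cn(G)$ is the set of double cosets of the nilpotent group \eqref{iso} under the images of $U$ and $G(K)$. If (C) holds, then \eqref{iso} is abelian, and $\Cn(G)$ is a finite abelian group. We then denote it by $\Cp(G)$ and call it the \emph{narrow abelian class group}. The \emph{abelian class group} is
\[
\Cab(G)=\Coker\big[H^0_{\rm ab}(K,G)\to\Cp(G)\big].
\]
\end{definition}

Thus $\Cab(G)$ is the quotient of $Q(\A_S)/Q(K)\nu P(\A_S)$ by the image of $U$. For $g\in\Gq(\A_S)$ put $U_g=g^{-1}Ug$ and
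\[
C_g(\Gt)=\partial^{-1}(U_g)\backslash\Gt(\A_S)/\Gt(K),\qquad E_g=\big(\Gq(K)\cap U_gN\big)/\partial\Gt(K).
\]
The group $E_g$ is a subgroup of $H^0_{\rm ab}(K,G)$ defined by integrality conditions. It plays the role of $H^0_{\rm ab}(S_{\rm fl},G)$ in \cite[Theorem 1.1]{ga}. Under (C) it is abelian and independent of $g$.

\begin{theorem}\label{fibers} The map $C(G)\to\Cn(G)$ is surjective. For every $g\in\Gq(\A_S)$, the group $E_g$ acts on $C_g(\Gt)$ on the right, and $x\mapsto g\,\partial(x)$ induces a bijection from $C_g(\Gt)/E_g$ onto the fiber containing the class of $g$. If {\rm(H)} holds, then $C(G)\to\Cn(G)$ is bijective.
\end{theorem}

\begin{proof}
Surjectivity follows from Lemma \ref{reduce}(i). Since $\partial^{-1}(U_g)$ contains the kernel of $\partial$, we may identify $C_g(\Gt)$ with $(U_g\cap N)\backslash N/\partial\Gt(K)$. Given $\gamma\in\Gq(K)\cap U_gN$, choose $u\in U_g$ with $\gamma\in uN$, and put
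\[
[n]\cdot\gamma=[u^{-1}n\gamma]\qquad(n\in N).
\]
The element $u^{-1}n\gamma$ lies in $N$. Its class depends neither on $u$ nor on the representative $n$, because $U_g\cap N$ is normal in $U_g$ and $\partial\Gt(K)$ is normal in $\Gq(K)$. This defines a right action, which is trivial on $\partial\Gt(K)$ (take $u=1$).

The fiber in question consists of the classes of the elements $gn$ with $n\in N$. Two elements $gn$ and $gn'$ have the same class if and only if $n'=u^{-1}n\gamma$ for some $u\in U_g$ and $\gamma\in\Gq(K)$. Such an equation forces $\gamma\in uN$. So it can be solved if and only if $[n]$ and $[n']$ lie in the same orbit.

Finally, $\partial^{-1}(U_g)$ is open. Under (H), each $C_g(\Gt)$ is therefore a single point.
\end{proof}

The next lemma accounts for the real primes.

\begin{lemma}\label{real} Assume {\rm(C)} and put $Q^+=\nu H(\A_K)$. Then $Q^+$ is an open subgroup of $Q(\A_K)$ containing all squares, and $Q^+=Q(\A_K)$ if $K$ has no real primes. Moreover,
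\[
Q(K)\cap Q^+=\nu H(K)\qquad\text{and}\qquad Q(K)\,Q^+=Q(\A_K).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{sc}(i), $\nu H(K_v)=Q(K_v)$ unless $v$ is real, and a point of $Q(K)$ that lifts at the real primes lifts to $H(K)$. If real primes exist, then $Q$ is a torus. For real $v$, the open subgroup $\nu H(K_v)$ contains the identity component of $Q(K_v)$, and hence all squares. The last equality follows from the density of $Q(K)$ in $\prod_{v\ {\rm real}}Q(K_v)$ \cite[Theorem 7.7]{pr}.
\end{proof}

For reductive groups, the argument for (i) below is standard; compare \cite{ll}.

\begin{theorem}\label{universal} Assume {\rm(C)}.
\begin{enumerate}
\item[(i)] Every homomorphism $\chi$ from $G(\A_S)$ to an abelian group which is trivial on $G(\A_S(S))$ and on $G(K)$ factors uniquely through $\Cp(G)$.
\item[(ii)] The kernel of $\Cp(G)\to\Cab(G)$ is killed by $2$. It is trivial if $K$ has no real primes.
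\end{enumerate}
\end{theorem}

\begin{proof}
(i) The kernel of $\chi$ is open, hence closed. It therefore contains the closure $R(\A_S)$ of $R(K)$, and $\chi$ factors through $\Gq(\A_S)$. We must show that $\chi\circ\partial$ is trivial. By Chebotarev's theorem there is $w\in S_0$ such that all the groups $G_i'$ of Theorem \ref{CGP}(ii) are split at all primes above $w$. Then $\Gt(K_w)$ is perfect. So the kernel of $\chi\circ\partial$ is an open subgroup containing $\Gt(K)\Gt(K_w)$. This set is dense in $\Gt(\A_S)$, by Theorem \ref{sc}(ii) applied to $\Sigma\cup\{w\}$.

(ii) The kernel is a quotient of $Q(K)/\nu H(K)$. Now apply Lemma \ref{real}.
\end{proof}

Now let $G$ be a reductive $S$-group scheme. We keep the notation $\Gt$ for the simply-connected cover of its derived group over $S$. In \cite{ga}, $H^i_{\rm ab}(S,G)$ is the flat hypercohomology of the complex of centers $Z(\Gt)\to Z(G)$, placed in degrees $-1$ and $0$, and the abelian class group is
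\begin{equation}\label{GAdef}
\Ker\big[H^1_{\rm ab}(S,G)\to H^1_{\rm ab}(K,G)\big].
\end{equation}
The map from $C(G)$ to this group is obtained by restricting the abelianization map $H^1(S,G)\to H^1_{\rm ab}(S,G)$, using Nisnevich's bijection $C(G)\simeq\Ker[H^1(S,G)\to H^1(K,G)]$ \cite[Corollary 3.6]{ga}.

\begin{theorem}\label{compare} Let $G$ be a reductive $S$-group scheme. Then $\Cab(G)$ is isomorphic to the group \eqref{GAdef}, compatibly with the maps from $C(G)$. In particular, the map of \cite{ga} from $C(G)$ to \eqref{GAdef} is surjective.
\end{theorem}

\begin{proof}
We use a resolution defined over $S$. The character module of $Z(\Gt)$ is a quotient of a permutation $\pi_1(S)$-module. So there is an embedding $\iota\colon Z(\Gt)\to P=R_{S'/S}(\Gm)$ with $S'/S$ finite \'etale. Put
\[
H=\big(\Gt\times Z(G)\times P\big)/Z(\Gt),\qquad Q=H/\Gt,
\]
where $Z(\Gt)$ is embedded by $z\mapsto(z^{-1},\partial z,\iota z)$. Then $H$ is a central extension of $G$ by $P$, it is reductive with derived group $\Gt$, and $Q$ is an $S$-torus. The generic fibers form a resolution of $G_K$. By Lang's theorem, $H(\Ov)$ maps onto $G(\Ov)$ and onto $Q(\Ov)$. Hence
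\[
\Cab(G)=\Coker[C(P)\to C(Q)].
\]

The complex $Z(\Gt)\to Z(H)$ is quasi-isomorphic to $Q$. It maps onto $Z(\Gt)\to Z(G)$ with kernel $P$. This gives an exact sequence
\[
H^1(S,P)\to H^1(S,Q)\to H^1_{\rm ab}(S,G)\to H^2(S,P),
\]
and a compatible one over $K$. We have $H^1(K,P)=0$. The map $H^2(S,P)\to H^2(K,P)$ is injective, because the Brauer group of the regular scheme $S'$ injects into that of its generic fiber. It follows that \eqref{GAdef} is also the cokernel of $C(P)\to C(Q)$.

The abelianization map is functorial for $H\to G$ and $H\to Q$. So both maps from $C(G)$ to this cokernel, when composed with $C(H)\to C(G)$, give the map induced by $C(H)\to C(Q)$. Since $C(H)\to C(G)$ is surjective, they coincide.
\end{proof}

\begin{example}\label{narrow} Let $K=\mathbb Q(\sqrt3)$, let $\Sigma$ consist of the two real primes, and let $\mathcal D$ be a maximal order in the quaternion algebra ramified exactly at $\Sigma$. The group $G={\rm GL}_2(\mathcal D)$ is reductive over $S$ and satisfies (H). It has a resolution with $H=G_K$ and $\nu$ the reduced norm. Then $\Cab(G)$ is the class group of $K$, which is trivial. On the other hand, $C(G)=\Cp(G)$ is the narrow class group of $K$, which has order $2$.
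\end{example}

\section{The converse theorem}

\begin{theorem}\label{converse} For a connected linear $K$-group $G_K$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every model $G$ of $G_K$, the set $C(G)$ has an abelian group structure for which $G(\A_S)\to C(G)$ is a homomorphism.
\item[(ii)] The closure of $G_K(K)$ in $G_K(\A_S)$ contains all commutators.
\item[(iii)] Conditions {\rm(C)} and {\rm(H)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{fibers} shows that (iii) implies (i). If (i) holds, then $G(\A_S(S))G(K)$ contains all commutators, for every model $G$. The intersection of these sets over the congruence models is the closure of $G_K(K)$. So (i) implies (ii). Assume (ii) from now on. The same property then holds for $\Gq$. Fix $v\in S_0$.

\smallskip

\emph{Proof of} (H). Suppose that (H) fails. By Theorem \ref{sc}(ii), some $G_i'$ is anisotropic at all primes above $\Sigma$. An anisotropic absolutely almost simple group over a nonarchimedean local field is of type $A$ \cite{bt}. Hence $G_i$ is semisimple, by Theorem \ref{CGP}(ii). Put $J=R_{K_i/K}(G_i^{\rm ad})$. The group $\prod_{w\in\Sigma}J(K_w)$ is compact, so $J(K)$ is discrete and closed in $J(\A_S)$. The homomorphism $\Gq\to J$ of Theorem \ref{CGP}(i) therefore maps every commutator of $\Gq(\A_S)$ into $J(K)$.

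A commutator of two adeles supported at $v$ is supported at $v$. An element of $J(K)$ with this property is trivial. So the image of $\Gq(K_v)$ in $J(K_v)$ is abelian. This is absurd, since it contains the image of $G_i(K_i\otimes_KK_v)$, which is Zariski dense in $G_i^{\rm ad}$.

\smallskip

\emph{Proof of} (C). We may assume that $K$ is a function field, and we must show that $Q$ is commutative. Let $\Lambda$ be the closure of $Q(K)\nu P(\A_S)$ in $Q(\A_S)$. By (ii) and \eqref{iso}, $\Lambda$ contains all commutators. Choose compact open subgroups $V\subset Q(\A_S)$ and $V_P\subset P(\A_S)$ with $\nu(V_P)\subset V$. Recall that $\nu(P)$ is central, and consider the profinite group
\[
\Pi=(V\cap\Lambda)/\nu(V_P).
\]
We claim that every subgroup of $\Pi$ whose elements have $p$-power order is finite.

Let $T$ be the maximal torus of the nilpotent group $Q$; it is central. An extension of $\Ga$ by a torus splits \cite[XVII, 6.1.1]{sga3}. So the unipotent group $Q/T$ is wound, by Proposition \ref{resolution}(i). The groups $(Q/T)(K_w)$ are then compact \cite[VI.1]{oes}, and therefore $(Q/T)(K)$ is discrete in $(Q/T)(\A_S)$. It follows that $\Gamma=V\cap T(K)$ has finite index in $V\cap Q(K)$. By Dirichlet's unit theorem, applied to a splitting field of $T$, the abelian group $\Gamma$ is finitely generated.

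The subgroup $P(K)V_P$ has finite index in $P(\A_S)$. Hence
\[
(V\cap Q(K))\,\nu(V_P)=V\cap\big(Q(K)\nu(V_P)\big)
\]
has finite index in $V\cap\big(Q(K)\nu P(\A_S)\big)$. The latter group is dense in $V\cap\Lambda$, because $V$ is open. So the closure $\Pi_0$ of the image of $\Gamma$ has finite index in $\Pi$. Being a quotient of some $\widehat{\mathbb Z}^{\,r}$, the group $\Pi_0$ has only finitely many elements of $p$-power order. This proves the claim.

Put $V_v=V\cap Q(K_v)$. Its commutator subgroup $D$ lies in $V\cap\Lambda$. The derived group of $Q$ is unipotent, so the elements of $D$ have $p$-power order. By Proposition \ref{resolution}(iv), $D$ injects into $\Pi$. Hence $D$ is finite. The commutator morphism of $Q_{K_v}$ thus takes finitely many values on the Zariski dense set $V_v\times V_v$. Since $Q$ is smooth and connected, this morphism is constant.
\end{proof}

\section{Brauer groups and class groups}

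We write $\Br(X)=H^2_{\text{\'et}}(X,\Gm)$. The Brauer--Manin pairing is
\[
G(\A_K)\times\Br(G_K)\to\QZ,\qquad\langle g,b\rangle=\sum_v\inv_vb(g_v).
\]
It is locally constant in $g$ and vanishes for $g\in G(K)$. We regard $G(\A_S)$ as the subgroup of $G(\A_K)$ of adeles with trivial components at $\Sigma$. Let $m,p_1,p_2\colon G_K\times G_K\to G_K$ be the group law and the projections, and put
\[
\Brm(G_K)=\{b\in\Br(G_K):m^*b=p_1^*b+p_2^*b\}.
\]
This is the analogue of the group of primitive line bundles used in \cite{ro2}. For $b\in\Brm(G_K)$ and any $K$-scheme $X$, evaluation of $b$ is a homomorphism $G(X)\to\Br(X)$. The subgroups $\Brm^0(G_K)\subset\Brm^S(G)$ were defined in the Introduction.

For a commutative $K$-group $M$, let $\widehat M$ be the fppf sheaf of homomorphisms from $M$ to $\Gm$. A class $\beta\in H^2(K,\widehat M)$ in flat cohomology defines the character $\chi_\beta(x)=\sum_v\inv_v(x_v\cup\beta)$ of $M(\A_K)$.

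\begin{theorem}[Poitou--Tate duality]\label{PT} Let $M$ be a commutative connected linear $K$-group, assumed to be a torus if $K$ is a number field. The characters $\chi_\beta$ are exactly the continuous characters of finite order of $M(\A_K)/M(K)$. If $H^1(K,M)=0$, then $\beta\mapsto\chi_\beta$ is injective.
\end{theorem}

This is obtained by dualizing the exact sequence
\[
M(K)^\wedge\to M(\A_K)^\wedge\to{\rm Hom}(H^2(K,\widehat M),\QZ)\to H^1(K,M),
\]
where $\wedge$ denotes profinite completion. See \cite[Theorem 1.2.8]{ro1} for function fields and \cite[Theorem 5.6]{hs} for number fields.

\begin{theorem}\label{duality} Assume {\rm(C)}. The Brauer--Manin pairing induces a perfect pairing of finite groups
\[
\Cp(G)\times\Brm^S(G)/\Brm^0(G_K)\to\QZ .
\]
\end{theorem}

\begin{proof}
For $b\in\Brm^S(G)$, the map $\langle-,b\rangle$ is a character of $G(\A_S)$. It is trivial on $G(\A_S(S))$. It is trivial on the image of $G(K)$ by reciprocity and the condition at $\Sigma$. By Theorem \ref{universal}(i) it is a character of $\Cp(G)$. It is zero if and only if $b\in\Brm^0(G_K)$. It remains to show that every character $\chi$ of $\Cp(G)$ arises in this way.

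Pull $\chi$ back along $H(\A_K)\to\Gq(\A_S)\to\Cp(G)$. The result is trivial on $\Gt(\A_K)$, $P(\A_K)$ and $H(K)$, so it descends to a continuous character of $Q^+$ which is trivial on $\nu H(K)$. By Lemma \ref{real}, this character extends to a continuous character of finite order of $Q(\A_K)/Q(K)$. By Theorem \ref{PT}, the extension equals $\chi_\beta$ for some $\beta\in H^2(K,\widehat Q)$. It is trivial on $\nu P(\A_K)$, and $H^1(K,P)=0$. So the same theorem shows that $\beta$ maps to zero in $H^2(K,\widehat P)$.

Let $\mathcal M$ be the complex $P\to Q$ in degrees $-1$ and $0$. Let $\widehat{\mathcal M}$ be the dual complex $\widehat Q\to\widehat P$ in degrees $0$ and $1$. The exact sequence
\[
\mathbb H^2(K,\widehat{\mathcal M})\to H^2(K,\widehat Q)\to H^2(K,\widehat P)
\]
provides a lift $\beta'\in\mathbb H^2(K,\widehat{\mathcal M})$ of $\beta$.

For a $K$-scheme $X$, the group $\mathbb H^0(X,\mathcal M)$ classifies $P$-torsors over $X$ equipped with a $P$-equivariant map to $Q$. The pair $(H,\nu)$ thus defines a class $\xi\in\mathbb H^0(\Gq,\mathcal M)$. Since $P$ is central, the group law of $H$ identifies the contracted product of $p_1^*H$ and $p_2^*H$ with $m^*H$. This identification respects the maps to $Q$, because $\nu$ is a homomorphism. Hence $m^*\xi=p_1^*\xi+p_2^*\xi$. Using the evaluation pairing $\mathcal M\otimes\widehat{\mathcal M}\to\Gm$, we obtain a multiplicative class
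\[
b=\xi\cup\beta'\in H^2_{\rm fl}(\Gq,\Gm)=\Br(\Gq).
\]
For $h\in H(K_v)$, the value of $\xi$ at $\pi(h)$ is the image of $\nu(h)\in Q(K_v)$. Therefore $b(\pi(h))=\nu(h)\cup\beta$.

Since $\pi$ is surjective on adelic points, the pullback of $b$ to $G_K$ induces the character $G(\A_K)\to G(\A_S)\xrightarrow{\chi}\QZ$. Evaluating at adeles supported at one prime shows that this pullback lies in $\Brm^S(G)$.
\end{proof}

The following consequence extends the description of the defect of strong approximation in \cite{dem,dh} to all groups satisfying (C).

\begin{corollary} Assume {\rm(C)} and {\rm(H)}. The closure of $G_K(K)$ in $G_K(\A_S)$ is the set of adeles orthogonal to all classes in $\Brm(G_K)$ that vanish on $G_K(K_v)$ for every $v\in\Sigma$.
\end{corollary}

\begin{proof}
The latter set is closed and contains $G_K(K)$. By Theorems \ref{fibers} and \ref{duality}, it lies in $G(\A_S(S))G(K)$ for every congruence model $G$.
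\end{proof}

Suppose now that $G_K$ is reductive. For a connected linear group $M$ over a field $F$, let $\Bra(M)$ be the group of classes in $\Br(M)$ that vanish at the identity and become trivial over $F^s$. Let $\Bcyr(G_K)$ be the subgroup of $\Bra(G_K)$ of classes that become trivial over every $K_v$. Let $\Bra^S(G)$ be the subgroup of classes that vanish on $G(\Ov)$ for all $v\in S_0$ and become trivial over $K_v$ for all $v\in\Sigma$.

\begin{theorem}\label{redual} Let $G$ be any model of a connected reductive $K$-group. The Brauer--Manin pairing induces a perfect pairing of finite groups
\[
\Cab(G)\times\Bra^S(G)/\Bcyr(G_K)\to\QZ .
\]
\end{theorem}

\begin{proof}
Here $P$ and $Q$ are tori and $H$ is reductive. Let $F$ be $K$ or $K_v$. We use the following results of Sansuc \cite[Lemme 6.9, Corollaire 6.11]{san}, which hold for reductive groups in any characteristic. For an $F$-torus $T$ one has $\Bra(T)=H^2(F,\widehat T)$, evaluation being given by the cup product. The groups $\Pic(\Gt_F)$, $\Bra(\Gt_F)$ and $\Pic(P_F)$ vanish. An exact sequence $1\to M_1\to M_2\to M_3\to1$ of connected reductive groups gives an exact sequence
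\[
\Pic(M_1)\to\Bra(M_3)\to\Bra(M_2)\to\Bra(M_1).
\]
Applying this to the two sequences of the resolution, we get
\[
\Bra(G_F)\simeq\Ker\big[H^2(F,\widehat Q)\to H^2(F,\widehat P)\big].
\]
If $b$ corresponds to $\beta$, then $b(\pi(h))=\nu(h)\cup\beta$ for all local points $h$ of $H$.

Let $b\in\Bra(G_K)$. By local duality for tori \cite[I.2.4, I.2.13]{adt}, $b$ becomes trivial over $K_v$ if and only if $\chi_\beta$ is trivial on $Q(K_v)$. Together with Theorem \ref{PT} for $Q$ and $P$, this identifies $\Bra(G_K)/\Bcyr(G_K)$ with the group of continuous characters of finite order of $Q(\A_K)/Q(K)\nu P(\A_K)$. The classes in $\Bra^S(G)$ correspond to the characters that are trivial on the image of $U$ and on $Q(K_v)$ for $v\in\Sigma$. These are the characters of $\Cab(G)$.
\end{proof}

Finally, we show that without (C) the multiplicative Brauer classes need not account for all characters of a class set. The group used is Gabber's \cite[Example B.2.9]{cgp}.

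\begin{proposition}\label{counter} Let $p$ be odd, $K=\F_p(t)$ and $S=\Spec\F_p[t]$. There are a model $G$ of a two-dimensional connected linear $K$-group and a character $\chi$ of $G(\A_S)$, trivial on $G(\A_S(S))$ and on $G(K)$, which is not of the form $\langle-,b\rangle$ with $b\in\Brm(G_K)$.
\end{proposition}

\begin{proof}
Consider the smooth subgroups of $\mathbb G_{a,S}^2$ given by
\[
V\colon\ x=x^{p^2}+ty^{p^2},\qquad Z\colon\ X+X^p+tY^p=0.
\]
Their generic fibers are forms of $\Ga$. Direct substitution shows that
\[
h\big((x,y),(x',y')\big)=\big(xx'^{\,p}-x^px',\ xy'^{\,p}-x'y^p\big)
\]
defines an alternating biadditive map $V\times V\to Z$. Give $Z\times V$ the group law
\[
(z,a)(z',a')=(z+z'+h(a,a'),\,a+a').
\]
This group has exponent $p$, the subgroup $Z$ is central, and the commutator of $(z,a)$ and $(z',a')$ is $2h(a,a')$. Let $G$ be its congruence model of level $t^2$, and let $v$ be the prime $(t)$.

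Let $q$ be a power of $p$. The points of $V$ over $\F_q((t))$ have integral coordinates. Indeed, a pole of $ty^{p^2}$ has order prime to $p$, whereas a pole of $x-x^{p^2}$ has order divisible by $p$. The same holds for $Z$. We use the subscript $i$ for the coefficient of $t^i$. The equation of $V$ gives $x_1=y_0^{p^2}$, and so
\begin{equation}\label{Y1}
Y_1\big(h(a,a')\big)=y_0^{p^2}(y_0')^{p}-(y_0')^{p^2}y_0^{p}.
\end{equation}
This vanishes if $q=p$. Hence $(z,a)\mapsto Y_1(z)$ is a homomorphism $G(K_v)\to\F_p$, and it is trivial on $G(\Ov)$. Identify $\F_p$ with $\frac1p\mathbb Z/\mathbb Z$ and let $\chi$ be the composite of this homomorphism with the projection $G(\A_S)\to G(K_v)$.

To see that $\chi$ is trivial on $G(K)$, we show that $Y=0$ for all $(X,Y)\in Z(K)$. Suppose that $Y$ has a pole of order $n\geq1$ at a prime in $S_0$. This prime is not $v$, so $X$ also has a pole of order $n$ there. But $dX/dt=-Y^p$, which gives $pn\leq n+1$, a contradiction. Thus $Y$ is a polynomial. If $Y\neq0$, then $tY^p$ has a pole of order prime to $p$ at infinity, which is impossible for $X+X^p$.

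Now let $F=\F_{p^4}((t))$. By Hensel's lemma, any $y_0,y_0'\in\F_{p^4}$ are the second coordinates of points $a,a'\in V(F)$. Let $z\in Z(K_v)$ be the sum of the four Galois conjugates of $h(a,a')$. By \eqref{Y1} and the invariance of the trace under Frobenius,
\[
\chi(z)=\Tr_{\F_{p^4}/\F_p}\big((y_0')^{p}(y_0^{p^2}-y_0)\big).
\]
Choose $y_0\notin\F_{p^2}$, and then choose $y_0'$ so that this trace is nonzero.

Let $b\in\Brm(G_K)$. The element $2z$ is a product of commutators in $G(F)$, so $2b(z)$ becomes trivial in $\Br(F)$. Since $[F:K_v]=4$, we get $8b(z)=0$. Also $p\,b(z)=0$, because $G_K$ has exponent $p$. Hence $\langle z,b\rangle=0\neq\chi(z)$.
\end{proof}

\end{document}
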